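# Preparing towers of quantum many-body scar states in optimal depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Towers of quantum many-body scars are families of weakly entangled eigenstates embedded in a thermal spectrum. A member of such a tower is often the projection of a matrix product state (MPS) onto a sector of fixed charge. On $N$ sites at finite excitation density, that sector has probability only of order $N^{-1/2}$. In this work we give a circuit that performs the projection exactly with constant success probability, and then make it deterministic. For the Fibonacci-constrained tower of Iadecola and Schecter, we prepare every eigenstate with $O(N)$ gates in depth $O(\log N)$, improving on the depth $O(N^2\log^2N)$ obtained by Gustafson et al. On a nearest-neighbor line the depth is $O(N)$, or $O(\log N)$ with measurements and feedforward. The same bounds hold for the charge projections of every normal MPS at densities inside its allowed range, which includes the AKLT tower. At finite density we prove that all of these bounds are optimal up to constant factors.

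## 1 Introduction

Highly excited eigenstates of a nonintegrable system are expected to look locally thermal [1]. Quantum many-body scars are rare exceptions to this expectation [2]. They often form equally spaced towers, as in the Affleck-Kennedy-Lieb-Tasaki (AKLT) chain [3] and in the domain-wall-conserving chain of Ref. [4]. How long these states survive a perturbation is a natural question for a quantum computer, provided that it can first prepare them.

Gustafson et al. [5] studied this preparation problem for the model of Ref. [4]. They gave an exact circuit of depth $O(Nk\log^2k)$ for the eigenstate with $k$ excitations on $N$ sites. They also observed that this state can be obtained by measuring the magnetization of a simple MPS, at the price of postselection.

Later work has lowered the depth in several regimes. Buhrman et al. [6] reached constant depth with measurements for $k=O(\sqrt N)$, using $O(N^2\log N)$ qubits. Guo and Ashida [7] prepared a random member of this tower, or of the AKLT tower, in depth $O(\log N)$. A prescribed member takes $O(\sqrt k)$ repetitions of their protocol, and amplitude amplification as in Ref. [8] reduces this factor to $O(k^{1/4})$. General tree constructions for MPSs [9,10] have a cost polynomial in the bond dimension, which for these states grows linearly with $N$ at finite density.

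More is known for Dicke states, which are charge projections of product states. They can be prepared in constant depth given fan-out or feedforward and polynomially many ancillas [11]. Huang et al. [12] recently prepared them with $O(N)$ gates in depth $O(\log N)$ without ancillas, by constructing a state of constant overlap and amplifying it. They also report an earlier logarithmic-depth adaptive protocol of Yang, Wei and Yin for the balanced Dicke state. The constant overlap in Ref. [12] comes from collective spin rotations, which preserve the span of the Dicke states. Such rotations do not preserve the constrained tower or the AKLT tower.

In this work we remove the postselection overhead without using any rotation symmetry of the tower. Our starting point is the familiar expression of a charge projector as a sum over gauge angles [13]. We erase the register that holds the angle by estimating the angle from the state, an idea that goes back at least to Kitaev [14]. Such an erasure is normally approximate. The new step is to cancel its error in advance, exactly, by a correction that keeps the bond dimension constant.

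In Sec. 2 we define the model and state the results. In Sec. 3 we construct the projection circuit. We apply it to the tower of Ref. [4] in Sec. 4 and to all normal MPSs in Sec. 5, and we conclude in Sec. 6. The appendices derive the circuit costs (Appendix A) and the estimates for normal MPSs (Appendix B).

## 2 Model and State Preparation Tasks

The model of Ref. [4] is a chain of $N$ qubits, with $N$ even, governed by

$$
H_0=\lambda\sum_{i=2}^{N-1}(X_i-Z_{i-1}X_iZ_{i+1})+\Delta\sum_{i=1}^NZ_i+J\sum_{i=1}^{N-1}Z_iZ_{i+1}.
$$

Call a bitstring *allowed* if it begins and ends with 0 and has no two adjacent 1s. Let $|\tilde{\mathcal S}_k\rangle$ be the uniform superposition of the $\binom{N-k-1}{k}$ allowed strings of length $N$ and weight $k$. The scarred eigenstates are

$$
|\mathcal S_k\rangle=\Big(\prod_{i\ \rm odd}Z_i\Big)|\tilde{\mathcal S}_k\rangle,\qquad k=0,\dots,N/2-1.
$$

It suffices to prepare $|\tilde{\mathcal S}_k\rangle$, and the case $k=0$ is trivial. We write

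$$
h=N-1-2k,\qquad \nu=\min(k,h).
$$

Thus $\nu$ measures the distance from the nearer end of the tower.

Circuits start from the all-zero state and use arbitrary one- and two-qubit gates. We consider three architectures. The first has all-to-all connectivity. The second is a nearest-neighbor line, on which the sites appear in their natural order with ancillas among them. The third is the *adaptive* line, which also allows single-qubit measurements, resets and feedforward. Classical processing is not counted in the depth, and our circuits need only parities of outcomes.

**Result 1.** *For every even $N$ and $1\le k\le N/2-1$, the state $|\mathcal S_k\rangle$ can be prepared exactly and deterministically at the costs below, using $O(N)$ ancillas that end in $|0\rangle$. The constants do not depend on $k$. The lower bounds hold for any number of ancillas.*

| Architecture | Upper bound | Lower bound |
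|---|---|---|
| All-to-all, unitary | depth $O(\log N)$ and $O(N)$ gates | depth $\Omega(\log N)$, $\Omega(N)$ gates |
| Line, unitary | depth $O(N)$ | depth $\Omega(N)$ |
| Line, adaptive | depth $O(\log N)$ | depth $\Omega(\log\nu)$ |

The last row is tight whenever $\nu\ge N^{\Omega(1)}$, and in particular at finite density.

For the second task, let each site have a fixed finite dimension and a basis $|s\rangle$ with integer charges $q(s)$. Let $K$ be the total charge and $\Pi_k$ the projector onto $K=k$. Consider

$$
|\psi\rangle\propto\sum_{s_1,\dots,s_N}\operatorname{tr}\big(X A^{s_1}\cdots A^{s_N}\big)|s_1\dots s_N\rangle .\tag{1}
$$

The boundary matrix $X$ is arbitrary, so both open and periodic chains are included. We assume that the $D\times D$ matrices $A^s$ are *normal*: their products of any sufficiently large fixed length span all $D\times D$ matrices. Let $e^{f(\beta)}$ be the spectral radius of

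$$
T_\beta=\sum_se^{\beta q(s)}A^s\otimes\overline{A^s}.
$$

The function $f$ is smooth and convex. Its slope is the charge density of $e^{\beta K/2}|\psi\rangle$ for large $N$, and we set $\rho_\pm=\lim_{\beta\to\pm\infty}f'(\beta)$.

**Result 2.** *Fix a normal tensor $A$ and a closed interval contained in $(\rho_-,\rho_+)$. Whenever $k/N$ lies in this interval and $\Pi_k|\psi\rangle\ne0$, the normalized state $\Pi_k|\psi\rangle$ obeys the upper and lower bounds of Result 1, with $\nu$ replaced by $N$.*

Below, the *bond dimension* of a state is its largest Schmidt rank over the cuts of the chain. We call an operation *fast* if it and its inverse meet the upper bounds in all three rows of the table with $O(N)$ ancillas. The letter $c$ denotes positive constants that may change from line to line.

## 3 Projecting onto a Charge Sector

Let $|\psi\rangle$ be a normalized state of bounded bond dimension, and write

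$$
w=\|\Pi_k\psi\|^2>0,\qquad|\psi_k\rangle=\Pi_k|\psi\rangle/\sqrt w .
$$

Measuring $K$ yields $|\psi_k\rangle$ with probability $w$. We improve on this by using an order parameter for the symmetry that $|\psi\rangle$ breaks.

### 3.1 Probabilistic Circuit with Postselection

Choose disjoint intervals $I_1,\dots,I_B$, which we call blocks. On $I_b$ choose unit vectors $|u_b\rangle$ and $|v_b\rangle$ of bounded bond dimension and definite charge. We require the charge of $v_b$ to exceed that of $u_b$ by a fixed integer $p\ge1$. Define

$$
O=\sum_{b=1}^B|v_b\rangle\langle u_b|,\qquad\mu=\langle\psi|O|\psi\rangle .
$$

Suppose that $\mu>0$, and let $\sigma$ satisfy

$$
\sigma\ge\max\big\{\sqrt B,\ \|(O-\mu)\psi\|,\ \|(O^\dagger-\mu)\psi\|\big\}.\tag{2}
$$

**Projection lemma.** *There is a fast unitary $V$ such that*

$$
\langle0|_{\rm anc}\,V|0\rangle=\alpha\,|\psi_k\rangle,\qquad\alpha^2\ge\frac{\mu\,w}{180\,\sigma}.\tag{3}
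$$

At finite density we will have $\mu\sim N$, $\sigma\sim\sqrt N$ and $w\sim N^{-1/2}$, so that $\alpha$ is bounded below by a constant.

To prove the lemma, we first attach a gauge angle to each possible value of the order parameter. The Hermitian operator

$$
Y=i(O-O^\dagger)
$$

is a sum of $B$ commuting terms with eigenvalues $0,\pm1$. Let $L=2^m$ be the least power of two with $L\ge8(p+\max_s|q(s)|)N$. Let $S$ be the largest power of two with $S\le\sigma$. For $j\in\mathcal J=\{0,1,\dots,\lfloor\mu\rfloor\}$, let $\theta_j$ be a nearest multiple of $2\pi/L$ to

$$
\frac1p\arcsin\frac{S\lfloor j/S\rfloor}{2\mu}.
$$

Since $\mu\le B\le N$, the rounding changes $2\mu\sin p\theta_j$ by at most $2\pi p\mu/L\le1$. Hence

$$
|2\mu\sin p\theta_j-j|\le S\le\sigma .\tag{4}
$$

Set $R_j=e^{i\theta_j(K-k)}$. These rotations satisfy $\Pi_kR_j=\Pi_k$ and $R_j^\dagger OR_j=e^{-ip\theta_j}O$.

Next define three vectors, each of norm at most one:

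$$
|\phi_0\rangle=|\psi\rangle,\qquad|\phi_1\rangle=\frac{O-\mu}{\sigma}|\psi\rangle,\qquad|\phi_2\rangle=\frac{O^\dagger-\mu}{\sigma}|\psi\rangle .
$$

Since

$$
R_j^\dagger YR_j=2\mu\sin p\theta_j+ie^{-ip\theta_j}(O-\mu)-ie^{ip\theta_j}(O^\dagger-\mu),
$$

we obtain the identity

$$
\Big[1+\frac{i(Y-j)}\sigma\Big]R_j|\psi\rangle=R_j\sum_{a=0}^2c_{ja}|\phi_a\rangle,\tag{5}
$$

where

$$
c_{j0}=1+\frac{i(2\mu\sin p\theta_j-j)}\sigma,\qquad c_{j1}=-e^{-ip\theta_j},\qquad c_{j2}=e^{ip\theta_j}.
$$

The bracket in Eq. (5) is the correction that will cancel the erasure error. The identity shows that we can apply it for every $j$ using only three fixed states.

The circuit uses the unnormalized vectors

$$
|C\rangle=\sum_{j\in\mathcal J}\sum_ac_{ja}|j\rangle|a\rangle,\qquad|\Phi\rangle=\sum_a|a\rangle|\phi_a\rangle,\qquad|g\rangle=\sum_{-L/2<t\le L/2}\frac{|t\rangle}{1+it/\sigma}.
$$

Here $j$ and $t$ are values of an $m$-qubit register, read modulo $L$, and $a$ is a three-level label. By Eq. (4) and $\sigma\ge1$,

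$$
\|C\|^2\le4|\mathcal J|,\qquad\|\Phi\|^2\le3,\qquad\|g\|^2\le1+\pi\sigma\le5\sigma .\tag{6}
$$

The unitary $V$ consists of five steps.

1. Prepare the normalized states $|C\rangle$ and $|\Phi\rangle$, each with its own label.
2. Apply $R_j$ to the chain, controlled on the register value $j$.
3. Subtract $Y$ from the register.
4. Undo a preparation of the normalized $|g\rangle$ on the register, and a preparation of $3^{-1/2}\sum_a|a\rangle|a\rangle$ on the two labels.
5. Write $K-k$ modulo $L$ into a fresh register.

We now project all ancillas onto zero. The projection of the labels commutes with steps 2 and 3, so we may apply it first. By Eq. (5), the state after step 2 is then

$$
\frac1{\sqrt3\,\|C\|\|\Phi\|}\sum_{j\in\mathcal J}|j\rangle\Big[1+\frac{i(Y-j)}\sigma\Big]R_j|\psi\rangle .
$$

In the eigenspace $Y=y$, step 3 changes $j$ to $t=j-y$. There is no wraparound, because $|t|\le2N<L/2$. The bracket equals $1-it/\sigma$ in this eigenspace, while $\langle g|t\rangle=(1-it/\sigma)^{-1}$. The two factors cancel for every $j$ and $y$. Step 4 therefore leaves the chain in the state

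$$
\frac1{\sqrt3\,\|C\|\|\Phi\|\|g\|}\sum_{j\in\mathcal J}R_j|\psi\rangle .
$$

Since $|K-k|<L$, step 5 applies $\Pi_k$. This maps every term of the sum to the same vector $\Pi_k|\psi\rangle$. Using Eq. (6) and $|\mathcal J|>\mu$, we find

$$
\alpha^2=\frac{|\mathcal J|^2\,w}{3\|C\|^2\|\Phi\|^2\|g\|^2}\ge\frac{\mu\,w}{180\,\sigma}.\tag{7}
$$

It remains to bound the cost. At most one block crosses any cut, so $O-\mu$ has bounded operator Schmidt rank. Hence $|\Phi\rangle$ has bounded bond dimension. The angle $\theta_j$ depends only on $\lfloor j/S\rfloor$, which takes at most $\mu/S+1=O(\sqrt N)$ values. Appendix A uses these two facts to show that all five steps are fast. This proves the lemma.

### 3.2 Deterministic Circuit

The amplitude $\alpha$ in Eq. (7) is known, since it is built from MPS contractions and explicit sums. We can therefore use exact amplitude amplification [15].

Choose the least integer $n\ge0$ with $\sin\frac\pi{4n+2}\le\alpha$. Add one ancilla, rotated so that the amplitude for all ancillas to be zero is exactly $\sin\frac\pi{4n+2}$. Then $n=O(1/\alpha)$ Grover iterations produce $|\psi_k\rangle|0\rangle_{\rm anc}$ with certainty. Each iteration uses $V$, $V^\dagger$ and two reflections that test whether a set of qubits is zero. These reflections are also fast (Appendix A). Thus **$|\psi_k\rangle$ has a fast deterministic preparation whenever $\mu w/\sigma$ is bounded below by a constant.**

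In both applications we choose the blocks so that, for some $\kappa>0$,

$$
\langle u_b|\psi\rangle=\kappa\,\langle v_b|\psi\rangle\quad\text{for all }b.\tag{8}
$$

Both sides are vectors on the sites outside $I_b$. Let $N_u=\sum_b|u_b\rangle\langle u_b|$ and $N_v=\sum_b|v_b\rangle\langle v_b|$. Then $O|\psi\rangle=\kappa N_v|\psi\rangle$ and $O^\dagger|\psi\rangle=\kappa^{-1}N_u|\psi\rangle$, so

$$
\mu=\kappa\langle N_v\rangle,\qquad\|(O-\mu)\psi\|^2=\kappa^2\operatorname{Var}N_v,\qquad\|(O^\dagger-\mu)\psi\|^2=\kappa^{-2}\operatorname{Var}N_u .\tag{9}
$$

## 4 Preparing the States $|\mathcal S_k\rangle$

### 4.1 Logarithmic-Depth Circuit

We take the charge to be the Hamming weight and $|\psi\rangle$ to be a member of the family $|\tilde\xi\rangle$ of Refs. [4,5]. It is convenient to describe this state by a Markov chain.

Set $\eta=k/(k+h)$ and start from $x_1=0$. A 0 is followed by a 1 with probability $\eta$, and a 1 is always followed by a 0. Then

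$$
\Pr[x_{i+t}=0\,|\,x_i=0]=\frac{1+\eta(-\eta)^t}{1+\eta},\qquad\Pr[x_{i+t}=0\,|\,x_i=1]=\frac{1-(-\eta)^t}{1+\eta}.\tag{10}
$$

Define

$$
|\psi\rangle=Z^{-1/2}\sum_{x:\,x_N=0}\sqrt{\Pr(x)}\,|x\rangle,\qquad Z=\Pr[x_N=0]=\frac{1-\eta^N}{1+\eta}.
$$

This state has bond dimension at most two. Since $\eta\le1-1/N$, we have $0.31<Z\le1$.

Every allowed string of weight $k$ has probability $\eta^k(1-\eta)^h$. Hence $|\psi_k\rangle=|\tilde{\mathcal S}_k\rangle$, and

$$
w\ge\binom{k+h}k\eta^k(1-\eta)^h\ge\sqrt{\frac{k+h}{8kh}}\ge\frac1{\sqrt{8\nu}}.\tag{11}
$$

The middle inequality is the standard entropy bound on a binomial coefficient [16]. If $\nu<8$, then $w$ is already bounded below, and we simply amplify a preparation of $|\psi\rangle$ followed by step 5. From now on let $\nu\ge8$.

Near either end of the tower the blocks must be long. Put

$$
\epsilon=\min(\eta,1-\eta)=\frac\nu{k+h},\qquad M=\lceil1/\epsilon\rceil .
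$$

Let $I_b$ consist of the $2M+1$ sites beginning at $1+(b-1)(2M+2)$, for $b\le B=\lfloor N/(2M+2)\rfloor$. Since $2M+2\le4/\epsilon\le4N/\nu$, we have $B\ge\max(2,\nu/8)$.

Let $|u_b\rangle$ and $|v_b\rangle$ be the uniform superpositions of the allowed strings on $I_b$ with weights $n$ and $n+1$, so that $p=1$. We take $n=0$ if $\eta\le1/2$ and $n=M-1$ otherwise. In the first case the strings contain at most one 1. In the second they contain at most two adjacent pairs 00. In both cases the weight and last bit of the part to the left of a cut take at most six joint values, so the bond dimension is at most six.

Given that a block begins with 0, it holds an allowed string of weight $r$ with probability

$$
\pi_r=\binom{2M-r}r\eta^r(1-\eta)^{2M-2r}.
$$

We have $1\le M\epsilon\le3/2$, and so $(1-\epsilon)^M\ge4^{-M\epsilon}\ge1/8$. For $\eta\le1/2$ this gives $\pi_0,\pi_1\ge1/64$. For $\eta>1/2$ it gives $\pi_{M-1}\ge1/16$ and $\pi_M\ge1/8$.

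When both end bits of a block are zero, the Markov property makes its interior independent of the other sites. Therefore Eq. (8) holds with

$$
\kappa=\sqrt{\pi_n/\pi_{n+1}}\in[1/8,8].
$$

Moreover, $|v_b\rangle\langle v_b|$ acts on $|\psi\rangle$ as the indicator of the event $E_b$ that $I_b$ holds an allowed string of weight $n+1$. The analogous statement holds for $u_b$. The quantities in Eq. (9) are thus moments of classical counts, conditioned on $x_N=0$.

Consider first the mean. Each block begins at an odd site, which by Eq. (10) is zero with probability at least $1/2$. For $b<B$, the block ends at least $2M$ sites before site $N$, and $\eta^{2M}\le(1-\epsilon)^{2M}\le e^{-2}$. Hence $\Pr[x_N=0\,|\,E_b]\ge(1-e^{-2})/2$. It follows that $\Pr[E_b\,|\,x_N=0]\ge\pi_{n+1}/5$, and

$$
\mu\ge\frac{B-1}5\sqrt{\pi_n\pi_{n+1}}\ge\frac B{640}.\tag{12}
$$

Consider next the variance. The two probabilities in Eq. (10) differ by $\eta^t$ in absolute value. In the unconditioned chain, this gives

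$$
|\operatorname{Cov}(1_{E_b},1_{E_{b'}})|\le e^{-2(b'-b-1)}\qquad(b<b').
$$

The variance of the count is therefore at most $4B$. Conditioning on an event of probability $Z$ increases a variance by at most a factor $1/Z$, so $\operatorname{Var}N_v\le13B$. The same argument applies to $N_u$. By Eq. (9), we may take $\sigma=30\sqrt B$.

Combining this with Eqs. (11) and (12) gives

$$
\frac{\mu w}\sigma\ge c\sqrt{B/\nu}\ge c .
$$

Section 3.2 now yields all the upper bounds in Result 1.

### 4.2 Lower Bounds

In a unitary circuit of depth $T$, two qubits with disjoint backward light cones are uncorrelated. Each qubit is therefore correlated with at most $4^T$ others, and on a line these lie within distance $2T$. In addition, every correlated qubit must be touched by a two-qubit gate. All the unitary lower bounds follow once we show that site 2 is correlated with every even site $j=4,\dots,N-2$ in $|\tilde{\mathcal S}_k\rangle$.

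Suppose first that $k\le N/2-2$. Place $k-1$ ones on even sites other than $2$, $j$ and $N$. Adding one more at either $2$ or $j$ gives an allowed string. All amplitudes are nonnegative, so $\langle\sigma_2^+\sigma_j^-\rangle>0$. On the other hand, $\langle\sigma_2^+\rangle=0$ because the weight is fixed.

If $k=N/2-1$, the allowed strings are $(01)^a\,0\,(01)^{k-a}\,0$ with $0\le a\le k$. The events $x_2=0$ and $x_j=1$ each have positive probability but never occur together. The two sites are again correlated.

On the adaptive line, each layer has at most one gate across the central cut, and this gate multiplies the Schmidt rank by at most four. Measurements and local feedforward do not increase the rank in any branch. The depth is therefore at least half the binary logarithm of the Schmidt rank of the target. That rank is at least the number of values taken by the weight of the left half.

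To count these values, start with all the ones packed to the right and move them, one site at a time, until they are packed to the left. The left weight changes in unit steps from $k-\min(k,\lfloor N/4\rfloor)$ to $\min(k,\lfloor N/4\rfloor)$. It thus takes at least $1+\min(k,(h-1)/2)\ge\nu/2$ values. The depth is at least $\frac12\log_2(\nu/2)$, even if postselection is allowed. This completes the proof of Result 1.

## 5 Preparing Other Towers

### 5.1 Normal Matrix Product States

The direction of $\Pi_k|\psi\rangle$ is unchanged if we replace $|\psi\rangle$ by $e^{\beta K/2}|\psi\rangle$, or if we remove components of other charges. In Appendix B we make such replacements in Eq. (1). We obtain a normalized MPS of bounded bond dimension with the following properties for large $N$.

- The chain divides into blocks of fixed length, apart from a bounded number of sites. These blocks satisfy Eq. (8), with $p$ fixed and $\kappa$ bounded above and below.
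- The counts $N_u$ and $N_v$ have mean at least $cN$ and variance $O(N)$. The same holds for the counts in either half of the chain.
- The sector weight satisfies $w\ge c/\sqrt N$.

By Eq. (9), we have $\mu\ge cN$ and may take $\sigma=O(\sqrt N)$. Section 3.2 then gives the upper bounds in Result 2.

For the lower bounds, expand each block in a basis of charge eigenvectors that includes $u_b$ and $v_b$. By Chebyshev's inequality, with probability $1-O(1/N)$ at least $cN$ blocks in the left half are in state $u$ and at least $cN$ blocks in the right half are in state $v$. Since $w\ge c/\sqrt N$, some configuration of this kind has charge $k$ and nonzero amplitude.

By Eq. (8), exchanging a left $u$ with a right $v$ preserves the amplitude, and it also preserves the total charge. Repeated exchanges produce $cN$ different values of the left charge, so the Schmidt rank of $|\psi_k\rangle$ is at least $cN$.

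Now put $O_b=|v_b\rangle\langle u_b|$, and let $b$ and $b'$ be such a left and right block. In the state $|\psi_k\rangle$, the expectation of $O_bO_{b'}^\dagger$ equals the probability of finding $u$ at $b$ and $v$ at $b'$, which is positive. The expectation of $O_b$ vanishes. One block is therefore correlated with $cN$ others. The arguments of Sec. 4.2 now give the lower bounds in Result 2.

### 5.2 The AKLT Tower

On a periodic spin-1 chain of even length, the tower of Ref. [3] consists of the states

$$
\Big[\sum_j(-1)^j(S_j^+)^2\Big]^n|{\rm AKLT}\rangle .
$$

The ground state has $A^\pm=\pm\sqrt{2/3}\,\sigma^\pm$ and $A^0=-\sigma^z/\sqrt3$. Since $(S_j^+)^4=0$, the $n$th state is proportional to the $S^z=2n$ component of

$$
|\psi\rangle\propto\prod_j\big[1+(-1)^j(S_j^+)^2\big]|{\rm AKLT}\rangle ,
$$

as also used in Ref. [7]. Group the sites in pairs. The resulting tensor is normal, because it is obtained from a normal tensor by an invertible map on the physical index.

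It remains to find the density range. Applying $e^{\beta K/2}$ with $K=S^z$ multiplies each $(S_j^+)^2$ by $e^\beta$. Hence $f(\beta)$ has a finite limit as $\beta\to-\infty$, and $\rho_-=0$. A fully polarized pair has the matrix

$$
\tfrac23(\sigma^++2\sigma^-)(\sigma^+-2\sigma^-)=-\tfrac43\sigma^z .
$$

This matrix is invertible, so $f(\beta)\ge2\beta+{\rm const}$, and $\rho_+=2$ per pair.

Result 2 therefore covers every nonzero state of the AKLT tower with $n/N$ in a fixed closed subinterval of $(0,1/2)$. Taking $D=1$ instead shows that Dicke states at finite density have depth $\Theta(\log N)$ on the adaptive line.

## 6 Conclusion and Outlook

We have shown that a charge projection of an MPS can be prepared exactly with a constant number of rounds of amplitude amplification. This determines, up to constants, the gate count and depth needed for a prescribed finite-density eigenstate of the constrained tower, of the AKLT tower, and of any tower obtained by projecting a normal MPS. For the constrained tower, the unitary bounds are optimal at every $k\ge1$.

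These results are asymptotic. Our bound on $\alpha$ is a very small constant that we have not tried to optimize, and we make no claim about performance on present hardware. The circuits use $O(N)$ ancillas, and we do not know whether these can be removed, as they can for Dicke states [12]. The constant-depth protocols of Refs. [6,11] are not superseded, since they trade more qubits and richer connectivity for lower depth. On the adaptive line, a gap between $\log\nu$ and $\log N$ remains when $\nu$ is subpolynomial in $N$.

The identity in Eq. (5) does not depend on the lattice being one-dimensional. It would be interesting to apply it to towers in higher dimensions, where the remaining task is to prepare the three states $|\phi_a\rangle$.

## Appendix A: Derivation of the Circuit Costs

Arrange the qubits in cells $0,\dots,L-1$, with $O(1)$ qubits per cell and site $i$ in cell $i$. A register occupies one qubit in each of the first $m$ cells, and the labels occupy cell 0. Each subroutine has its own scratch qubits. We use two types of circuit.

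A *tree* consists of $O(N)$ gates, each acting on $O(1)$ qubits. For each $r\le m$ it has $O(1)$ layers whose gates lie in disjoint intervals of at most $2^r$ cells. With all-to-all connectivity its depth is $O(m)$. On the unitary line, swaps give depth $\sum_rO(2^r)=O(N)$. On the adaptive line, teleportation within the disjoint intervals implements each layer in constant depth [9]. Trees are therefore fast.

A *sweep* is a product of diagonal gates, each coupling one register qubit to one cell. On the unitary line, we move the register along a spare track, extended by $m$ cells at each end. We apply each gate as its two parts meet and then move the register back. This takes depth $O(N)$. On the adaptive line, one qubit can control gates in all cells in constant depth (Result 1 of Ref. [8]), so a sweep takes depth $O(m)$. For all-to-all circuits we give a linear-size implementation of each sweep as it arises.

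The measurement gadgets implement the stated gates on arbitrary inputs and reset their own ancillas. In each architecture, $V$ is thus a unitary whose inverse has the same cost.

**States of bounded bond dimension.** We use the tree construction of Ref. [9]. Suppose a state has bond dimension $\chi$. Its reduced state on an interval $I$ has a support $\mathcal V_I$ of dimension at most $\chi^2$. If $I$ is split into $I'$ and $I''$, then $\mathcal V_I\subseteq\mathcal V_{I'}\otimes\mathcal V_{I''}$. Store vectors of $\mathcal V_I$ in $O(1)$ qubits in the first cell of $I$. Each inclusion is then an isometry on $O(1)$ qubits, and successive bisection prepares the state by a tree. States on disjoint blocks can be prepared in parallel.

**Zero tests.** To test whether given qubits in an interval are all zero, compute the answer for successively larger dyadic subintervals, storing each answer at the midpoint. Use the final answer and then uncompute. This is a tree, and it supplies the reflections of Sec. 3.2.

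**Addition.** We need to add to a register a sum of bounded integers, one stored in each cell. On a line, apply the Fourier transform to the register, then a sweep of phases, then the inverse transform [8]. The transforms have depth $O(m)$ [17].

With all-to-all connectivity, use carry-save addition [18]. Each round replaces three numbers by two in constant depth. After $r$ rounds there are $O(1+N(2/3)^r)$ numbers of $O(r+1)$ bits. After $O(m)$ rounds two numbers remain. Add these to the register and uncompute. The total size is $O(N)$ and the depth is $O(m)$.

**Conversion between binary and unary.** We use conversions of the kind employed in Refs. [6,12]. Let $|e_x\rangle$ denote a single marker in cell $x$. Let $\mathcal C_r$ be the set of cells whose index is an odd multiple of $2^r$. These sets are disjoint.

To map $|x\rangle|0\rangle$ to $|x\rangle|e_x\rangle$, first copy bit $x_r$ to every cell of $\mathcal C_r$. Put a marker in cell 0. For $r=m-1,\dots,0$ and each $y\in\mathcal C_r$, swap the marker qubits of cells $y-2^r$ and $y$ if the copy at $y$ is 1. Finally, erase the copies.

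To map $|0\rangle|e_x\rangle$ to $|x\rangle|e_x\rangle$, apply CNOTs from $y$ to $y-2^r$ for all $y\in\mathcal C_r$, in the order $r=0,\dots,m-1$. Cell $y\in\mathcal C_r$ now holds the parity of the markers originally in $[y,y+2^r)$. Hence $x_r$ is the parity of the cells in $\mathcal C_r$. Write these parities to the register and undo the CNOTs.

In both conversions, the gates between cells form trees. The copy and parity steps are sweeps up to Hadamard gates. With all-to-all connectivity they are disjoint CNOT trees of total size $O(L)$ and depth $O(m)$.

**Steps 1 and 4.** The state $|\Phi\rangle$ has bounded bond dimension. Any state $\sum_{x,a}z_{xa}|e_x\rangle|a\rangle$ has bond dimension at most four. Prepare it, apply the second conversion, and undo the first. This gives $\sum_{x,a}z_{xa}|x\rangle|a\rangle$, which covers both $|C\rangle$ and $|g\rangle$.

**Step 2.** Apply the first conversion using only the high bits of $j$, which places a marker in cell $S\lfloor j/S\rfloor$. Use CNOTs from the $O(\sqrt N)$ possible marker positions to write the integer $L\theta_j/2\pi$ into a second register. These CNOTs form a sweep up to Hadamard gates. With all-to-all connectivity, make $m$ copies of each such marker qubit and use $m$ parity trees, at size $O(m\sqrt N)$ and depth $O(m)$.

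Next add $K-k$ into a third register. The phase $e^{i\theta_j(K-k)}$ is now a product of $m^2$ controlled phases between two registers. This is a sweep, and it takes $m$ layers with all-to-all connectivity. Finally, uncompute the two registers and the marker.

**Steps 3 and 5.** The $b$th term of $Y$ has eigenvalues $\pm1$ on the vectors $(|u_b\rangle\pm i|v_b\rangle)/\sqrt2$ and vanishes on their orthogonal complement. Both vectors have bounded bond dimension. To flag one of them coherently, undo its preparation, test the block and its scratch qubits for zero, and redo the preparation. On inputs with zero scratch, this flips the flag exactly on that vector and leaves the scratch zero.

Do this for both signs and all blocks, subtract the signed sum of the flags from the register, and uncompute the flags. This implements step 3. Step 5 is a single addition. Each step is thus a bounded number of fast operations.

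## Appendix B: Derivation of the Estimates for Normal Matrix Product States

We prove the three properties listed in Sec. 5.1. All estimates are uniform for $\beta$ in a compact set and for $X$ of unit norm.

**Transfer matrix.** The tensor $e^{\beta q(s)/2}A^s$ is normal. Hence $T_\beta$ has a simple eigenvalue $e^{f(\beta)}$ that strictly dominates all others in modulus, with positive definite left and right eigenmatrices [19]. Analytic perturbation theory gives, for small $\theta$ and some $\gamma<1$,

$$
\operatorname{tr}\big[(X\otimes\overline X)\,T_{\beta+i\theta}^N\big]=e^{Nf(\beta+i\theta)}\big[a(\beta+i\theta)+O(\gamma^N)\big].\tag{B1}
$$

Here $a$ is analytic, and $a(\beta)\ge c$ by positivity of the eigenmatrices. At $\theta=0$ the left side is the squared norm of $e^{\beta K/2}$ applied to the right side of Eq. (1). Its logarithm is convex in $\beta$, so $f$ is convex. Expanding Eq. (B1) shows that in the normalized state $e^{\beta K/2}|\psi\rangle$,

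$$
\big\langle e^{i\tau(K-Nf'(\beta))/\sqrt N}\big\rangle=e^{-f''(\beta)\tau^2/2}+o(1),\tag{B2}
$$

uniformly for bounded $\tau$.

**The charge step.** For a string $x$, let $A^x$ be the corresponding product of matrices, which we call a word, and let $q(x)$ be its total charge. Let $W_{n,q}$ be the span of the words of length $n$ and charge $q$. Define

$$
\mathcal G=\{\delta:\ W_{n,q}\cap W_{n,q+\delta}\ne\{0\}\text{ for some }n,q\}.
$$

This set contains zero and is symmetric. Suppose nonzero matrices $F$ and $F'$ witness $\delta$ and $\delta'$. By normality there is a word $A^x$ with $FA^xF'\ne0$, and this matrix witnesses $\delta+\delta'$. Hence $\mathcal G=p\mathbb Z$ for some $p\ge0$.

For large $n$, choose a basis of words $A^{x_1},\dots,A^{x_{D^2}}$ of length $n$. We claim that any word of length $n$ satisfies

$$
A^x=\sum_ia_iA^{x_i},\qquad a_i\ne0\ \Longrightarrow\ q(x)-q(x_i)\in p\mathbb Z .\tag{B3}
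$$

To see this, consider the Capelli polynomial [20]

$$
\sum_{\varpi}\operatorname{sgn}(\varpi)\,G_0F_{\varpi(1)}G_1\cdots F_{\varpi(D^2)}G_{D^2},
$$

where $\varpi$ runs over permutations. If the $F_i$ are the matrix units, we can choose matrix units $G_i$ so that only the identity permutation contributes and the result is nonzero. The polynomial is alternating and multilinear in the $F_i$, so it remains nonzero for $F_i=A^{x_i}$. By linearity in each $G_i$, it is also nonzero for some choice of words $G_i$.

Replacing $A^{x_i}$ by $A^x$ multiplies this value by $a_i$. The old and new values are combinations of words of equal length whose charges differ by $q(x)-q(x_i)$. This proves Eq. (B3).

If $p=0$, Eq. (B3) would allow at most $D^2$ different charges in $|\psi\rangle$ for each large $N$. But Eq. (B2) shows that, for each $\beta$, some charge $Nf'(\beta)+o(N)$ occurs. Since $\rho_-<\rho_+$, the slope $f'$ takes infinitely many values. Therefore $p\ge1$.

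**Choice of state and blocks.** Take $n=N$ in Eq. (B3). Replace $X$ by the matrix $X'$ with

$$
\operatorname{tr}(X'A^{x_i})=\begin{cases}\operatorname{tr}(XA^{x_i})&\text{if }q(x_i)\equiv k\pmod p,\\0&\text{otherwise.}\end{cases}
$$

By Eq. (B3), this preserves $\Pi_k|\psi\rangle$ and removes every charge not congruent to $k$ modulo $p$. In particular $X'\ne0$, and we rescale it to unit norm.

Next choose $\beta$ with $f'(\beta)=k/N$. This $\beta$ lies in a fixed compact set. From now on $|\psi\rangle$ denotes the normalized state with boundary matrix $X'$ and tensor $e^{\beta q(s)/2}A^s$.

Since $p\in\mathcal G$, there are a fixed length $\ell$ and a nonzero matrix in $W_{\ell,q}\cap W_{\ell,q+p}$. Its two expansions in words define unit vectors $u$ and $v$ on $\ell$ sites, with charges $q$ and $q+p$. The contractions $A^u=\sum_x\langle u|x\rangle A^x$ and $A^v=\sum_x\langle v|x\rangle A^x$ are positive multiples of that matrix. The factor $e^{\beta K/2}$ changes their ratio by $e^{-\beta p/2}$. Dividing the chain into blocks of length $\ell$ therefore gives Eq. (8), with $\kappa$ bounded above and below.

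**Moments.** Rescale the tensor so that its transfer matrix $T$ has leading eigenvalue one. Then $T^n=T_\infty+O(\gamma^n)$, where $T_\infty$ has rank one. Put

$$
\omega=\operatorname{tr}\big[T_\infty(A^v\otimes\overline{A^v})\big],
$$

which is at least $c$ by positivity of the eigenmatrices.

One projector $|v_b\rangle\langle v_b|$, at distances $n_1$ and $n_2$ from the ends, has expectation $\omega+O(\gamma^{n_1}+\gamma^{n_2})$. Two such projectors leaving gaps $n_1,n_2,n_3$ have joint expectation $\omega^2+O(\gamma^{n_1}+\gamma^{n_2}+\gamma^{n_3})$. Summing over blocks gives

$$
\langle N_v\rangle=B\omega+O(1),\qquad\operatorname{Var}N_v=O(N).
$$

The same calculation applies to $N_u$ and to the counts in either half of the chain.

**Sector weight.** We follow the classical method of extracting independent two-valued variables to prove a local limit bound [21]. Since $K\equiv k\pmod p$ on $|\psi\rangle$,

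$$
w=\frac p{2\pi}\int_{-\pi/p}^{\pi/p}\big\langle e^{i\theta(K-k)}\big\rangle\,d\theta .\tag{B4}
$$

The projectors onto $\operatorname{span}(u_b,v_b)$ commute with each other and with $K$. Condition on their joint values. By Eq. (8), each block found in this span factors out in the state $(\kappa|u_b\rangle+|v_b\rangle)/\sqrt{1+\kappa^2}$. It contributes to the integrand a factor of modulus

$$
\frac{|\kappa^2+e^{ip\theta}|}{1+\kappa^2}\le e^{-c\theta^2}\qquad(|\theta|\le\pi/p).
$$

By Chebyshev's inequality there are at least $cN$ such blocks, except with probability $O(1/N)$. Hence

$$
\big|\big\langle e^{i\theta(K-k)}\big\rangle\big|\le e^{-cN\theta^2}+O(1/N).\tag{B5}
$$

Substitute $\theta=\tau/\sqrt N$ in Eq. (B4). Use Eq. (B2) for $|\tau|\le\tau_0$ and Eq. (B5) elsewhere. This gives

$$
\frac{2\pi}p\sqrt N\,w\ge\int_{-\tau_0}^{\tau_0}e^{-f''(\beta)\tau^2/2}\,d\tau-\int_{|\tau|>\tau_0}e^{-c\tau^2}\,d\tau-o(1).
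$$

Because $f''$ is bounded on the compact set, the first integral is bounded below uniformly for $\tau_0\ge1$. A sufficiently large fixed $\tau_0$ makes the second integral less than half of this bound. Thus $w\ge c/\sqrt N$ for large $N$. The finitely many remaining sizes affect only the constants in Result 2.
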